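\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Z{\mathbb Z}
\def\cH{\mathcal H}\def\cD{\mathcal D}\def\cN{\mathcal N}\def\cT{\mathcal T}
\def\abs{\mathrm{abs}}\def\rel{\mathrm{rel}}\def\p{\partial}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Dom}{Dom}\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\sdet}{sdet}\DeclareMathOperator{\re}{Re}

\begin{document}
\title{The gluing formula for the analytic torsion\\ of an elliptic complex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the gluing formula for analytic torsion from the de Rham complex to elliptic complexes of differential operators of arbitrary orders, with no product structure. Suppose that the symbol sequence stays exact at the complex covectors whose imaginary part is normal to the cut. Then the error in the formula is the integral of a local density. Without this hypothesis, the error depends only on a neighborhood of the cut whenever the terms are defined, even if the pieces have infinite-dimensional cohomology. An example on the four-torus shows that in this generality the error need not be the integral of a local density.
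\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Ray and Singer \cite{RS} attached to the de Rham complex of a flat bundle a regularized product of eigenvalues, the analytic torsion. Its relation to Reidemeister torsion is the theorem of Cheeger \cite{Ch}, M\"uller \cite{Mu} and Bismut--Zhang \cite{BZ}. The same product can be formed for any elliptic complex on a closed manifold \cite{MW}, even when the differentials have different orders \cite{RuS,Ha}. In that generality there is no combinatorial torsion to compare it with.

Cut the manifold along a hypersurface. For the de Rham complex, the torsion is the product of the torsions of the two pieces, the torsion of the Mayer--Vietoris sequence, and a local factor. Versions of this formula are due to L\"uck \cite{Lu}, Vishik \cite{Vi} and Burghelea--Friedlander--Kappeler \cite{BFK2}. Br\"uning and Ma \cite{BM2} proved it for all flat bundles and all metrics. Analytic proofs were given by Lesch \cite{Le}, who allows singular pieces, by Puchol--Zhang--Zhu \cite{PZZ1}, and by Yan \cite{Y1}, whose paper is our starting point. There are extensions to refined torsion \cite{Ve} and to torsion forms \cite{PZZ2,Y2}.

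All these results concern the exterior derivative. The formula of \cite{BFK1} applies to general elliptic operators, but it contains the determinant of a pseudodifferential operator on the cut where one wants a cohomological term. In this paper we prove the cohomological formula for general elliptic complexes and show where it breaks down.

\subsection{The gluing formulas}
Let $M$ be a closed Riemannian $n$-manifold, cut by a closed hypersurface $Y$ into $M_1$ and $M_2$. Let $\nu$ be the unit conormal pointing into $M_2$. Consider Hermitian bundles $E^p$ and a complex
\[
0\to C^\infty(E^0)\xrightarrow{d_0}C^\infty(E^1)\xrightarrow{d_1}\cdots\to C^\infty(E^\ell)\to0,
\]
where $d_p$ is a differential operator of order $k_p\ge1$. We assume throughout that it is \emph{elliptic}: the principal symbols $\sigma_p(\xi)$ form an exact sequence for every real $\xi\neq0$. We obtain three Hilbert complexes in the sense of \cite{BL}:
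\begin{itemize}
\item $d$ on $L^2(M)$, with domain $\{u:du\in L^2\}$;
\item $d_\abs$ on $L^2(M_1)$, the closure of $d$ on sections smooth up to $Y$;
\item $d_\rel$ on $L^2(M_2)$, the restriction of $d$ to the elements of $\Dom d$ that vanish on $M_1$.
\end{itemize}
For the de Rham complex these are the absolute and relative boundary conditions. We write $\cH,\cH_1,\cH_2$ for the three spaces of harmonic sections.

Call a Hilbert complex \emph{summable} if each $d_p$ has closed range and discrete nonzero singular values $s$, and $\zeta_p(z)=\sum s^{-z}$ converges for large $\re z$. The cohomology may be infinite-dimensional. The torsion is \emph{defined} if, in addition, each $\zeta_p$ continues meromorphically to a half-plane $\re z>-\epsilon$ and is holomorphic at $0$. It is then given by
\[
\log T=\sum_p(-1)^p\zeta_p'(0).
\]
This is the normalization of \cite{BZ}: a circle of length $l$ has torsion $1/l$. We write $T,T_1,T_2$ for the torsions of $d,d_\abs,d_\rel$.

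Suppose that $d_\abs$ and $d_\rel$ are summable. Extension by zero and restriction induce maps $e:\cH_2\to\cH$ and $r:\cH\to\cH_1$ with $re=0$. If $v\in\ker e$, then $v=dw$ on $M$, and the class of $w|_{M_1}$ is well defined modulo $\im r$. This gives an operator
\[
\Gamma:\ker e\to(\im r)^\perp\subset\cH_1
\]
of degree $-1$, which is a compression of the partial inverse of $d$. We say that \emph{the Mayer--Vietoris sequence is exact} if $\ker r=\im e$ and $\Gamma$ is injective with dense range. In that case let $\p$ be $\Gamma^{-1}$ on $\im\Gamma$ and zero on $\im r$. Then
\begin{equation}\label{mv}
\cdots\to\cH_2^p\xrightarrow{e}\cH^p\xrightarrow{r}\cH_1^p\xrightarrow{\p}\cH_2^{p+1}\to\cdots
\end{equation}
is an acyclic summable complex, with $\cH_2^p$ placed in degree $3p$. In finite dimensions it is the usual sequence. Let $\cT$ be its torsion. The \emph{gluing defect} is
\[
\cD(M,Y)=\log T-\log T_1-\log T_2-\log\cT .
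\]
The main theorem of \cite{Y1} is the following.

\begin{thm}[Br\"uning--Ma \cite{BM2}]\label{bm}
For the de Rham complex of a flat bundle $F$,
\[
\cD(M,Y)=\tfrac12\chi(Y)\rank(F)\log2+(-1)^n\rank(F)\int_YB(g^{TM}),
\]
where $B(g^{TM})$ is the secondary characteristic form of \cite{BM1}.
\end{thm}

A density on $Y$ is \emph{local} if its value at a point is determined by a finite jet there of the complex, the metrics and $Y$.

\begin{defn}
The hypersurface $Y$ is \emph{admissible} if the symbol sequence is exact at $\xi+i\tau\nu$ for all $y\in Y$, $\xi\in T_y^*M$ and $\tau\in\R$ with $(\xi,\tau)\ne(0,0)$.
\end{defn}

Conditions on the symbol at complex covectors go back to Sweeney's work on the Neumann problem for first order complexes \cite{Sw}. Admissibility is equivalent to ellipticity of the boundary problems on the two pieces; see Remark \ref{necessary}.

\begin{thm}\label{main1}
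Let $(E,d)$ be an elliptic complex and let $Y$ be admissible. Then $\cH_1$ and $\cH_2$ are finite-dimensional, the Mayer--Vietoris sequence is exact, all four torsions are defined, and
\[
\log T-\log T_1-\log T_2-\log\cT=\int_Y\mathcal B ,
\]
where $\mathcal B$ is the local density \eqref{density}.

Suppose moreover that near $Y$ the metrics are products, $E=\Lambda(dx)\otimes E_Y$ and $d=dx\wedge\p_x+d_Y$, for a first order elliptic complex $(E_Y,d_Y)$ on $Y$. Then $\int_Y\mathcal B=\frac12\chi(Y,d_Y)\log2$, where $\chi(Y,d_Y)$ is the Euler characteristic of that complex.
\end{thm}

The theorem applies in the following cases, among others.
\begin{itemize}
\item The de Rham complex of a flat bundle, for every $Y$ and arbitrary Hermitian metrics on the bundles of forms. The product case and the anomaly formulas of \cite{BZ,BM1,BM2} give back Theorem \ref{bm}, by the reduction used in \cite{Y1}.
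\item Every complex whose symbol is exact at all nonzero complex covectors, for every $Y$. An example with mixed orders is the Calabi (elasticity) complex of a manifold of constant curvature \cite{Ca}. Its symbol is $GL(n)$-equivariant, so exactness at real covectors implies exactness at complex ones.
\item The complex $\Lambda^\bullet V^*$ of a transversely holomorphic foliation, where $V\subset TM\otimes\C$ is spanned by the leafwise and transverse $(0,1)$ directions, if $Y$ is transverse to the leaves. Indeed, if $\xi+i\tau\nu$ annihilates $V$, then $\tau\nu$ annihilates the leaves. So $\tau=0$, and then $\xi=0$.
\end{itemize}

One would like to remove the hypothesis on $Y$ and ask only that the terms make sense. The next two theorems say what is then true and what is not.

\begin{thm}\label{main2}
Let two elliptic complexes be given on $M=M_1\cup_YM_2$ and $M'=M_1'\cup_YM_2'$. Suppose that the complexes, the metrics and the two sides agree on a neighborhood of $Y$. Suppose that in both cases the pieces are summable and the Mayer--Vietoris sequence is exact. Then $\cD(M,Y)-\cD(M',Y)$ is defined in the relative sense of \S\ref{torsion}, and it vanishes. In particular, if the individual torsions are defined, then
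\[
\cD(M,Y)=\cD(M',Y).
\]
\end{thm}

Here $\cH_1$ and $\cH_2$ may be infinite-dimensional. For instance, the hypotheses hold for every elliptic operator, viewed as a complex with $\ell=1$, and every $Y$; see Remark \ref{operator}.

\begin{thm}\label{main3}
On the flat four-torus, cut along two parallel three-tori, there are locally isometric elliptic complexes $(E_\vartheta,d)$, $0<\vartheta<1$, for which $\cH=\cH_1=\cH_2=0$, all torsions are defined, and
\[
\cD(M,Y)=C+\frac{4\pi^3}{\sin^2\pi\vartheta}
\]
with $C$ independent of $\vartheta$. Thus, without admissibility, the defect is not in general the integral of a local density.
\end{thm}

We do not give a closed expression for $\mathcal B$ outside the product case. We also do not decide whether a subelliptic estimate at $Y$ is enough for the defect to have a local density.

\subsection{Main ideas}
For Theorem \ref{main1} we use Vishik's moving boundary conditions \cite{Vi}. Multiply the norm on $M_2$ by a constant $a$ and let $a$ decrease from $1$ to $0$. This is a Witten deformation by a step function, a sharp version of the one in \cite{Y1}. The arguments in \cite{Le,Y1} use a product structure near $Y$, which a general complex does not have. We show instead that the deformation is a boundary problem that is elliptic with parameter on the closed interval $0\le a\le1$. Admissibility is needed only at $a=0$.

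Without admissibility the limit $a\to0$ is singular, and for Theorem \ref{main2} we avoid it. We attach both $M_2$ and $M_2'$ to $M_1$, with weights $\cos\theta$ and $\sin\theta$. This joins $M\sqcup M_2'$ to $(M_1\cup M_2')\sqcup M_2$. Near $Y$ all these complexes are isometric, so the boundary condition never degenerates. The rotation that shows this is adapted from the gauge transformation in \cite{Le}; the second copy of the collar replaces the reflection used there.

\subsection{Organization}
Section \ref{prelim} collects facts on torsion. Section \ref{inter} states four intermediate results and deduces Theorems \ref{main1} and \ref{main2}. The first three are proved in \S\ref{ell} and \S\ref{small}, and the fourth in \S\ref{heat} and \S\ref{change}. Theorem \ref{main3} is proved in \S\ref{example}.

\section{Preliminaries}\label{prelim}
\subsection{Conventions}
We write $d^\dagger$ for the formal adjoint and $d^*$ for the Hilbert space adjoint. We put $d_{-1}=d_\ell=0$ and $k_{-1}=k_\ell=1$. Let $\kappa$ be the least common multiple of the $k_p$, and let $n_p=\kappa/k_p$. Following Rumin--Seshadri \cite{RuS}, set
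\begin{equation}\label{L}
L=(d_p^*d_p)^{n_p}+(d_{p-1}d_{p-1}^*)^{n_{p-1}}\qquad\text{in degree }p.
\end{equation}
The underlying differential operator has order $2\kappa$, has positive definite symbol, and commutes with $d$ and $d^\dagger$. On $M$, smoothing by $e^{-tL}$ shows that smooth sections are a core for the maximal extensions of $d$ and $d^\dagger$.

The projection onto the harmonic space is $P$, and $L^{-z}$ is taken to be zero on $\im P$. We write $\Tr_s$ and $\sdet$ for alternating traces and Fredholm determinants.

For a finite-dimensional graded space, $\det W=\bigotimes_p(\det W^p)^{(-1)^p}$. If $W$ is a complex, then $\det W\cong\det H(W)$ and
\begin{equation}\label{finite}
T(W)\,|\omega|_{H(W)}=|\omega|_W .
\end{equation}
A short exact sequence of complexes with finite-dimensional cohomology gives an isomorphism of determinant lines of cohomology. Up to sign, it is natural, is associative for filtrations, and is the obvious one for finite-dimensional complexes \cite{Mi,KM}. Signs play no role below.

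\subsection{Variation of the torsion}\label{torsion}
For a summable complex put
\[
\zeta(z)=\sum_p\frac{(-1)^p}{2n_p}\,\zeta_p(2n_pz).
\]
For \eqref{mv} and its subcomplexes we take all $n_p=1$. When the torsion is defined, $\log T=\zeta'(0)$. The coexact spectrum of $L$ in degree $p$ equals its exact spectrum in degree $p+1$. Hence
\begin{equation}\label{partial}
\zeta_p(2n_pz)=\sum_{q\le p}(-1)^{p-q}\Tr\big(L^{-z}|_{\text{degree }q}\big).
\end{equation}

A signed sum of logarithms of torsions is \emph{defined in the relative sense} if the corresponding sum of the functions $\zeta$ extends holomorphically to $\re z>0$ and equals $c_0+c_1z+o(z)$ as $z\downarrow0$. Its value is $c_1$. This is the ordinary value when the individual torsions are defined.

\begin{lem}\label{var}
Give a summable complex a smooth family of equivalent inner products, with $\p_\theta(u,v)=2(\alpha u,v)$. Then for large $\re z$,
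\begin{equation}\label{varz}
\p_\theta\zeta(z)=z\Tr_s(\alpha L^{-z}),
\end{equation}
and the inner product on cohomology varies in the same way with $P\alpha P$ in place of $\alpha$.

If $(u,v)$ is replaced by $(Au,v)$, with $A-1$ of trace class, and $A_H$ is the induced change on cohomology, then in the relative sense
\begin{equation}\label{anomaly}
\log T_A-\log T+\tfrac12\log\sdet A_H=\tfrac12\log\sdet A .
\end{equation}
\end{lem}
\begin{proof}
The inner product of a fixed closed subquotient varies by the compression of $\alpha$ to its orthogonal representative. This proves the assertion on cohomology. Apply it also to the source and target of the fixed Schatten class operator $d_p^{-1}$, from $\im d_p$ to the quotient by $\ker d_p$. If $d\phi_s=s\psi_s$ is a singular value decomposition, first order perturbation theory gives
\[
\p_\theta\zeta_p(z)=z\sum_ss^{-z}\big[(\alpha\phi_s,\phi_s)-(\alpha\psi_s,\psi_s)\big].
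\]
Both $\phi_s$ and $\psi_s$ are eigenvectors of $L$ with eigenvalue $s^{2n_p}$, so \eqref{varz} follows.

For \eqref{anomaly}, join the two inner products linearly. Then $\alpha$ is of trace class. So $\Tr_s(\alpha L^{-z})$ is holomorphic for $\re z>0$ and tends boundedly to $\Tr_s\alpha-\Tr_s(P\alpha P)$ as $z\downarrow0$. Integrate along the path.
\end{proof}

We will use one special case twice. Suppose a closed subcomplex has a finite-dimensional complementary subcomplex. We can make the two orthogonal while keeping the metrics of the subcomplex and of the quotient. This is a change of finite rank with $\sdet A=1$.

\subsection{Restrictions to $M_1$}
If $k_p>1$, multiplication by a cutoff function need not preserve $\Dom d$. The next lemma makes up for this.

\begin{lem}\label{reg}
Let $K$ be compact in an open set $U$, and let $u$ be a section of $E^p$ with $u,du\in L^2(U)$. Then $u=u_0+w+dw'$, where $u_0$ is smooth near $K$, and $w\in H^{k_p}$ and $w'\in H^{k_{p-1}}$ have compact support in $U$.
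\end{lem}
\begin{proof}
Take $\rho\in C_c^\infty(U)$ equal to $1$ near $K$, and a parametrix $L^{-1}$. On $E^{q+1}$ put $h=\rho\,d^\dagger(dd^\dagger)^{n_q-1}L^{-1}\rho$, an operator of order $-k_q$. Then $(1-dh-hd)u$ is smooth near $K$. Take $w=h\,du$ and $w'=hu$.
\end{proof}

Let $Q\subset\Dom d_\abs$ be the complex of restrictions to $M_1$ of elements of $\Dom d$.

\begin{lem}\label{Q}
The complex $Q$ depends only on $M_1$ and a neighborhood of $Y$. If the pieces are summable, the Mayer--Vietoris sequence is exact if and only if $H(Q)\to\cH_1$ is injective with dense range. In that case $\Dom\p=H(Q)$, and $\p$ is the connecting map of $0\to\Dom d_\rel\to\Dom d\to Q\to0$.
\end{lem}
\begin{proof}
By Lemma \ref{reg}, an element of $\Dom d$ can be made smooth on a band inside $M_2$, as close to $Y$ as we like, without changing it on $M_1$. It can then be cut off in that band. This proves the first claim.

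The long exact sequence gives
\[
0\to\cH/\im e\to H(Q)\to\ker e\to0 .
\]
The map $H(Q)\to\cH_1$ restricts to $r$ on the first term, which is finite-dimensional. It induces $\Gamma$ on the last term. The other claims follow.
\end{proof}

\begin{rem}\label{operator}
Let $\ell=1$ and let $d$ have order $k$. Then $d_\abs^*$ and $d_\rel$ have domains $H^k_0$. The nonzero spectra are those of the Dirichlet problems for $dd^\dagger$ on $M_1$ and $d^\dagger d$ on $M_2$, so both pieces are summable. Here $Q^0=H^k(M_1)$ and $Q^1=L^2(M_1)$. Regularity for the Dirichlet problem shows that $dQ^0=\im d_\abs$ and that the harmonic projection preserves $C^\infty(M_1)$. By Lemma \ref{Q}, the Mayer--Vietoris sequence is exact.
\end{rem}

\subsection{The moving boundary condition}
Write sections as pairs $u=(u_1,u_2)$ on $M_1\sqcup M_2$. For $0<a\le1$ let $d(a)$ be $d$ on the domain $\{(u_1,au_2):u\in\Dom d\}$. It is isometric to the complex on $M$ with the norm on $M_2$ multiplied by $a$. Let $|\cdot|_a$ be the resulting norm on $\det\cH$. Put $d(0)=d_\abs\oplus d_\rel$. Let $L(a)$ and $T(a)$ be the operator \eqref{L} and the torsion of $d(a)$.

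\section{Four Intermediate Results}\label{inter}
In the first three statements $Y$ is admissible.

\begin{thm}[Uniform heat expansion]\label{expansion}
For $0\le a\le1$ the resolvent of $L(a)$ is compact and norm continuous in $a$, and the eigensections are smooth up to $Y$. In each degree, $\Tr(1_{M_i}e^{-tL(a)})$ has an expansion in the powers $t^{(j-n)/2\kappa}$, $j\ge0$, as $t\to0$. The expansion is uniform in $a$ and its coefficients are smooth in $a$. The constant term of $\Tr_s(1_{M_2}e^{-tL(a)})$ is $c+\int_Yb(a)$, where $c$ is independent of $a$ and $b(a)$ is a local density, smooth in $a\in[0,1]$.
\end{thm}

By \eqref{partial} and the Mellin transform, $T(a)$, $T_1$ and $T_2$ are therefore defined.

\begin{thm}[Small eigenvalues]\label{limit}
The Mayer--Vietoris sequence is exact. If $\omega\in\det\cH$ corresponds under it to a unit vector of $\det\cH_1\otimes\det\cH_2$, then
\[
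\lim_{a\to0}\big(\log T(a)+\log|\omega|_a-\chi(\cH_2)\log a\big)=\log T_1+\log T_2 .
\]
\end{thm}

\begin{thm}[The product case]\label{product}
In the product case of Theorem \ref{main1},
\[
\int_Yb(a)=\frac12\,\frac{a^2-1}{a^2+1}\,\chi(Y,d_Y).
\]
\end{thm}

\begin{thm}[Changing one piece]\label{onepiece}
Theorem \ref{main2} holds when $M_1'=M_1$, with the same complex and metrics on this piece.
\end{thm}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $\Phi(a)$ be the expression under the limit in Theorem \ref{limit}. By \eqref{finite}, $|\omega|_1=\cT^{-1}$. Thus $\cD(M,Y)=\Phi(1)-\Phi(0+)$.

Apply Lemma \ref{var} with $\alpha=a^{-1}1_{M_2}$. The uniform expansion lets us continue \eqref{varz}, integrated over a compact subinterval of $(0,1]$, to $z=0$. The value of $\Tr_s(\alpha L^{-z})$ there is the constant term of $\Tr_s(\alpha e^{-tL})$ minus $\Tr_s(\alpha P)$. The latter trace is the derivative of $\log|\omega|_a$. Hence
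\[
a\Phi'(a)=c+\int_Yb(a)-\chi(\cH_2).
\]
The McKean--Singer formula for $d_\rel$ gives $\chi(\cH_2)=c+\int_Yb(0)$. Therefore $\cD(M,Y)=\int_Y\mathcal B$, where
\begin{equation}\label{density}
\mathcal B=\int_0^1\big(b(a)-b(0)\big)\frac{da}a .
\end{equation}
In the product case Theorem \ref{product} gives
\[
\int_Y\mathcal B=\chi(Y,d_Y)\int_0^1\frac{a\,da}{1+a^2}=\tfrac12\chi(Y,d_Y)\log2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Put $M''=M_1\cup_YM_2'$. Its Mayer--Vietoris sequence is exact by Lemma \ref{Q}. Theorem \ref{onepiece} compares $M$ with $M''$.

To compare $M''$ with $M'$, pass to the elliptic complex $(E^{\ell-\bullet},d^\dagger)$ and exchange the two sides. By the definitions, the absolute complex of $d^\dagger$ on a piece is the adjoint of the relative complex of $d$ on it, and conversely. The maps $e,r,\Gamma$ are replaced by $r^*,e^*,\Gamma^*$. So the hypotheses are preserved, and all four functions $\zeta$ are multiplied by $(-1)^{\ell-1}$. Apply Theorem \ref{onepiece} again.
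\end{proof}

\section{Ellipticity of the Moving Boundary Problem}\label{ell}
In this section we prove Theorem \ref{expansion}. Let $x$ be the signed distance from $Y$, so that $\nu=dx$. Trivialize the bundles in the $x$-direction.

\subsection{The boundary operators}
For $u\in C^\infty(E^p)$ define
\[
Gu=d(1_{M_1}u)-1_{M_1}du=\sum_{j=0}^{k_p-1}(G_ju)\,\delta^{(j)}(x).
\]
Here $G_j$ is a differential boundary operator of order at most $k_p-1-j$, with values in $E^{p+1}|_Y$. It depends only on the Taylor series of $u$ along $Y$, so it applies to sections given on one side. Define $G^\dagger$ in the same way from $d^\dagger$. For pairs smooth up to $Y$ consider the conditions
\[
(\mathrm C_a)\quad G(u_2-au_1)=0,\qquad\qquad
(\mathrm C_a^\dagger)\quad G^\dagger(u_1-au_2)=0 .
\]
For every $a\in[0,1]$, the first implies $u\in\Dom d(a)$ and the second implies $u\in\Dom d(a)^*$.

Integration by parts gives $\langle Gu,v\rangle=-\langle u,G^\dagger v\rangle$. If $u$ satisfies $(\mathrm C_a)$ and $v$ satisfies $(\mathrm C_a^\dagger)$, it follows that
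\begin{equation}\label{green}
(du,v)-(u,d^\dagger v)=\langle Gu_2,v_2\rangle-\langle Gu_1,v_1\rangle=\langle u_1,G^\dagger(v_1-av_2)\rangle=0.
\end{equation}

These conditions are redundant. Let $\pi$ be the orthogonal projection onto $\im\sigma_p(\nu)$, and let $r_p$ be its rank. By ellipticity, $r_p+r_{p-1}=\rank E^p$.

\begin{lem}\label{count}
If $\pi G_ju=0$ for all $j$, then $Gu=0$.
\end{lem}
\begin{proof}
From $d^2=0$ we get $dG=-Gd$. Suppose $j$ is the largest index with $G_ju\ne0$. The coefficient of $\delta^{(j+k_{p+1})}$ in $dGu$ is a nonzero constant times $\sigma_{p+1}(\nu)G_ju$. But $Gdu$ contains only derivatives of $\delta$ of order less than $k_{p+1}$. So $G_ju$ lies in $\ker\sigma_{p+1}(\nu)=\im\sigma_p(\nu)$, and $\pi G_ju\ne0$.
\end{proof}

The same holds for $G^\dagger$. Thus $(\mathrm C_a)$ on $E^p$ and $(\mathrm C_a^\dagger)$ on $E^{p+1}$ each amount to $k_pr_p$ scalar conditions. We use them in this reduced form.

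For a pair $u$ of degree $p$, form the two alternating sequences
\[
(u^{(0)},u^{(1)},u^{(2)},\dots)=(u,du,d^\dagger du,\dots),\qquad
(v^{(0)},v^{(1)},v^{(2)},\dots)=(u,d^\dagger u,dd^\dagger u,\dots).
\]
The boundary condition $B_au=0$ consists of the following requirements.
\begin{itemize}
\item For $j<2n_p$, $u^{(j)}$ satisfies $(\mathrm C_a)$ if $j$ is even and $(\mathrm C_a^\dagger)$ if $j$ is odd.
\item For $j<2n_{p-1}$, $v^{(j)}$ satisfies $(\mathrm C_a^\dagger)$ if $j$ is even and $(\mathrm C_a)$ if $j$ is odd.
\end{itemize}
These operators are affine in $a$ and have order less than $2\kappa$. The number of scalar conditions is
\begin{equation}\label{number}
2n_pk_pr_p+2n_{p-1}k_{p-1}r_{p-1}=2\kappa\rank E^p .
\end{equation}

\subsection{The one-dimensional model}
Fix $\xi'\in T_y^*Y$ and put $\hat d=\sigma(\xi'+D_x\nu)$, where $D_x=-i\p_x$. This is a complex of ordinary differential operators with constant coefficients. The principal parts $\hat L$ and $\hat B_a$ of $L$ and $B_a$ are built from $\hat d$ by the formulas above. Lemma \ref{count} and \eqref{green} hold for $\hat d$ with the same proofs. Call a pair $(u_1,u_2)$ on $\R_-\sqcup\R_+$ \emph{decaying} if it and all its derivatives decay exponentially.

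\begin{lem}\label{SL}
Let $Y$ be admissible, $0\le a\le1$, $\lambda\in\C\setminus(0,\infty)$ and $(\xi',\lambda)\ne(0,0)$. Then $\hat B_a$ maps the decaying solutions of $\hat Lu=\lambda u$ bijectively onto the space of boundary data.
\end{lem}
\begin{proof}
The system $\hat L-\lambda$ has no real characteristic root. So its solution space on $\R$, of dimension $2\kappa\rank E^p$, is the direct sum of the solutions decaying at $-\infty$ and those decaying at $+\infty$. By \eqref{number} it suffices to prove injectivity.

Let $\hat B_au=0$. By \eqref{green},
\[
(u^{(i+1)},u^{(j)})=(u^{(i)},u^{(j+1)})
\]
whenever $i,j<2n_p$ have opposite parity. The same holds for the $v^{(j)}$. Therefore
\[
\lambda\|u\|^2=\|u^{(n_p)}\|^2+\|v^{(n_{p-1})}\|^2 .
\]
If $\lambda\ne0$, this gives $u=0$. Let $\lambda=0$, so that $\xi'\ne0$. Then $u^{(n_p)}=0$, and descending induction with $\|u^{(j)}\|^2=(u^{(j+1)},u^{(j-1)})$ gives $\hat du=0$. Likewise $\hat d^\dagger u=0$.

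Suppose $a>0$. Regard $U=(au_1,u_2)$ and $U'=(a^{-1}u_1,u_2)$ as elements of $L^2(\R)$. The boundary conditions say that $\hat dU=0$ and $\hat d^\dagger U'=0$ as distributions on $\R$. By exactness at real covectors, their Fourier transforms are pointwise orthogonal. Hence $\|u\|^2=(U,U')=0$.

Suppose $a=0$. By admissibility, the sequence $\sigma(\xi'+\tau\nu)$ is exact for every $\tau\in\C$. It is therefore a split exact complex of free $\C[\tau]$-modules: the last map is onto and splits, and one continues with its kernel. Thus there is a differential operator $\eta$ with constant coefficients such that $\hat d\eta+\eta\hat d=1$. Now $u_1=\hat d\eta u_1$ and $G^\dagger u_1=0$, so
\[
\|u_1\|^2=(\eta u_1,\hat d^\dagger u_1)=0 .
\]
Similarly $u_2=\hat d^\dagger\eta^\dagger u_2$ and $Gu_2=0$, so $\|u_2\|^2=(\hat du_2,\eta^\dagger u_2)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{expansion}}
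We use the theory of boundary problems that are elliptic with parameter \cite{Se,Gre,Gru}, in the following form. Let $L$ have order $2\kappa$ and positive definite symbol on a compact $n$-manifold with boundary. Let $B$ be a system of differential boundary operators of orders less than $2\kappa$, with the bijectivity property of Lemma \ref{SL}. Then:
\begin{enumerate}
\item For large $c>0$ and all $m\ge0$, $(L+c,B)$ is an isomorphism from $H^{2\kappa+m}$ onto the product of $H^m$ and the corresponding boundary Sobolev spaces.
\item Let $L_B$ be the realization on $\{u\in H^{2\kappa}:Bu=0\}$, and $\varphi$ a smooth bundle endomorphism. Then $\Tr(\varphi e^{-tL_B})\sim\sum_jc_jt^{(j-n)/2\kappa}$. Each $c_j$ is an interior integral independent of $B$, plus the integral of a local density over the boundary.
\item In a smooth compact family the estimates are uniform and the densities vary smoothly.
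\end{enumerate}
These results are proved by patching local parametrices. Folding the collar by $x\mapsto-x$ turns $B_a$ into a boundary condition for $E\oplus E$ on a one-sided collar, and $1_{M_i}$ into a smooth endomorphism. So they apply to $(L,B_a)$.

By (1), the sections smooth up to $Y$ with $B_au=0$ are a core for $L_{B_a}$. They lie in $\Dom L(a)$, so $L_{B_a}\subset L(a)$. Since $L_{B_a}+c$ is onto and $L(a)+c$ is injective, the two operators are equal. The isomorphism in (1) is affine in $a$, so the resolvent is continuous in $a$. The remaining assertions follow from (1)--(3).\qed

\begin{rem}\label{necessary}
Admissibility is necessary for Lemma \ref{SL} to hold at $a=\lambda=0$ in all degrees. Suppose exactness fails at $\xi'+\tau\nu\ne0$. Then $\xi'\neq0$ and $\tau\notin\R$. After changing the sign of the covector, $e^{i\tau x}$ decays on $\R_-$. Let $p$ be the first degree where exactness fails, and take $w\in\ker\sigma_p\setminus\im\sigma_{p-1}$ there. The matrix $\sigma_{p-1}$ has its generic rank at $\tau$, so there is a polynomial row vector $l$ with $l\sigma_{p-1}=0$ and $l(\tau)w\ne0$. Applying $l(D_x)$ shows that the closed section $u=e^{i\tau x}w$ is not exact.

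If the lemma held, we could solve $\hat Lv=u$, $\hat B_0v=0$ on $\R_-$. Then $\hat dv$ would solve the homogeneous problem in degree $p+1$, and so vanish. This would make $u$ exact.
\end{rem}

\section{Small Eigenvalues and the Product Case}\label{small}
\subsection{Proof of Theorem \ref{limit}}
A section $h\in\cH_1$ extends smoothly to $M$, and $d$ of the extension is a closed element of $\Dom d_\rel$. Correct the extension by an element of $\Dom d_\rel$ so that its differential is harmonic. We obtain linear maps $k:\cH_1\to L^2(M_2)$ and $\p:\cH_1\to\cH_2$ with
\[
(h,kh)\in\Dom d,\qquad d(h,kh)=(0,\p h).
\]
Let $W_a$ be $\cH_1\oplus\cH_2$ with differential $a\p$. Then $j_a(h,v)=(h,akh+v)$ is a chain map from $W_a$ to $\Dom d(a)$.

Choose $\Lambda>0$ below the nonzero spectrum of $L(0)$. Let $\Pi_a$ be the spectral projection of $L(a)$ for $[0,\Lambda]$. It is a chain map inducing the identity on cohomology, and it is norm continuous near $a=0$. Since $\Pi_0j_0$ is the identity, $\Pi_aj_a:W_a\to\im\Pi_a$ is a chain isomorphism for small $a$, and it tends to an isometry.

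The isomorphism $(u_1,u_2)\mapsto(u_1,au_2)$ carries $j_1(h,v)$ to $j_a(h,av)$. Hence $j_1$ is a quasi-isomorphism. It identifies $\cH$ with $\ker\p\oplus\operatorname{coker}\p$, and $e$ and $r$ with the obvious maps. Also $\Gamma\p h\equiv h$ modulo $\im r$. So the Mayer--Vietoris sequence is exact, with connecting map $\p$.

Let $\omega_0\in\det\cH_1\otimes\det\cH_2$ be the given unit vector, so that $\omega=j_1\omega_0$. The same scaling gives $|\omega|_a=a^{\chi(\cH_2)}|j_a\omega_0|$. Factor $T(a)=T_{\rm sm}(a)T_{\rm la}(a)$ according to $\Pi_a$. By \eqref{finite},
\[
T_{\rm sm}(a)\,|j_a\omega_0|=|\Pi_aj_a\omega_0|_{\im\Pi_a}\longrightarrow1 .
\]
In each degree, $\Tr(e^{-tL(a)}(1-\Pi_a))$ is continuous in $a$ near $0$. It has a uniform small-time expansion with continuous coefficients, and it decays exponentially for large $t$, uniformly in $a$. By \eqref{partial} and the Mellin transform, $T_{\rm la}(a)\to T_1T_2$.\qed

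\subsection{Proof of Theorem \ref{product}}
Here $\kappa=1$ and $L=-\p_x^2+\Delta_Y$ near $Y$. Write $u=u'+dx\wedge u''$. The boundary conditions are
\[
u_2'=au_1',\quad\p_xu_1'=a\,\p_xu_2',\qquad u_1''=au_2'',\quad\p_xu_2''=a\,\p_xu_1'' .
\]
After folding, they are Neumann conditions on a line in $\C^2$ and Dirichlet conditions on its orthogonal complement. The line is spanned by $(1,a)$ for $u'$ and by $(a,1)$ for $u''$. Let $S$ be the reflection fixing that line, and $\gamma_t$ the heat kernel of $\R$. The heat kernel on the half-cylinder is
\[
\big(\gamma_t(x-\tilde x)+S\gamma_t(x+\tilde x)\big)e^{-t\Delta_Y}.
\]
The $(2,2)$ entry of $S$ is $\frac{a^2-1}{a^2+1}$ for $u'$ and the negative of this for $u''$. The two components enter the supertrace with opposite signs. Since $\int_0^\infty\gamma_t(2x)\,dx=\frac14$ and $\Tr_se^{-t\Delta_Y}=\chi(Y,d_Y)$, the formula follows.\qed

\section{The Heat Operator of a Complex with Two Branches}\label{heat}
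In this section and the next we work under the hypotheses of Theorem \ref{onepiece}. Primes refer to $M'=M_1\cup_YM_2'$.

\subsection{The family of complexes}
Consider $L^2(M_1)\oplus L^2(M_2)\oplus L^2(M_2')$. For $0\le\theta\le\pi/2$ let $X_\theta$ be the Hilbert complex on this space with domain
\[
\{(u_1,u_2,u_2'):(\cos\theta\,u_1,u_2)\in\Dom d,\ (\sin\theta\,u_1,u_2')\in\Dom d'\}.
\]
Then $X_0=d\oplus d_\rel'$ and $X_{\pi/2}=d'\oplus d_\rel$. Write $d_\theta$, $L_\theta$ and $P_\theta$ for its differential, its operator \eqref{L} and its harmonic projection.

Let $X$ be the complex defined by the same conditions without the factors $\cos\theta$ and $\sin\theta$. For $0<\theta<\pi/2$, $X_\theta$ is isometric to $X$ with the norm
\begin{equation}\label{weights}
\|u_1\|^2+\cos^2\theta\,\|u_2\|^2+\sin^2\theta\,\|u_2'\|^2 .
\end{equation}
By Lemma \ref{Q}, the sequence $0\to\Dom d_\rel'\to X\to\Dom d\to0$ is exact. Lift each $h\in\cH$ linearly to $(h,kh)\in X$, in such a way that $d(h,kh)=(0,\p'rh)$. Let $W$ be $\cH\oplus\cH_2'$ with the finite rank differential $\p'r$. By the five lemma,
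\begin{equation}\label{j}
j:W\to X,\qquad j(h,v)=(h,kh+v),
\end{equation}
is a quasi-isomorphism. So $j$ maps the harmonic space of $W$ boundedly and bijectively onto a complement of the coboundaries in the cocycles of $X$. By the open mapping theorem, $X$ has closed range. Hence so does every $X_\theta$.

\subsection{Comparison of heat operators}
Rescale $x$ so that $Z=[0,4)\times Y$ is a common collar of $M_2$ and $M_2'$. Choose cutoffs $\rho_1+\rho_2=1$ and $\tilde\rho_i$, with $\tilde\rho_i=1$ near the support of $\rho_i$. They are functions of $x$, locally constant outside the band $1\le x\le3$. We take $\rho_1=\tilde\rho_1=1$ and $\tilde\rho_2=0$ on $M_1$, and $\tilde\rho_1=0$ beyond the band.

Let $R_\theta$ be the unitary operator that acts over $Z$ by
\[
(u_2,u_2')\mapsto(\cos\theta\,u_2+\sin\theta\,u_2',\ -\sin\theta\,u_2+\cos\theta\,u_2')
\]
and is the identity elsewhere. Define $V_\theta$ in the same way with the angle $\theta\rho_1(x)$. Put
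\[
A_i(t)=\tilde\rho_i\,e^{-tL_0}\rho_i,\qquad K_\theta(t)=R_\theta^{-1}A_1(t)R_\theta+A_2(t).
\]

\begin{lem}\label{compare}
The following hold for $0\le\theta\le\pi/2$. The estimates, as $t\to0$, are uniform in $\theta$.
\begin{enumerate}
\item The resolvent of $V_\theta L_\theta V_\theta^{-1}$ is norm continuous in $\theta$.
\item $e^{-tL_\theta}-K_\theta(t)=O(t^\infty)$ in trace norm.
\item The operator $V_\theta e^{-tL_\theta}V_\theta^{-1}-e^{-tL_0}$ is of trace class and is continuous in $\theta$ in trace norm. Its trace in each degree is $O(t^\infty)$.
\item The operator $V_\theta P_\theta V_\theta^{-1}-P_0$ is of trace class, $X_\theta$ is summable, and the difference of the functions $\zeta$ of $X_\theta$ and $X_0$ is entire.
\end{enumerate}
\end{lem}
\begin{proof}
We first localize the domains. Let $\rho$ be a cutoff that is locally constant off a compact band in the interior of $Z$. If $u\in\Dom d_\theta$ has degree $p$ and is $H^{k_p}$ near the band, then $\rho u\in\Dom d_\theta$. For $u$ compactly supported in $M_1\cup Z$, linear combinations of the two defining conditions show that
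\[
u\in\Dom d_\theta\iff R_\theta u\in\Dom(d\oplus d'_\rel) .
\]
By Lemma \ref{reg}, the elements of $\Dom d_\theta$ that are smooth near a given band form a core. Testing against them gives the same two statements for the adjoints. Elements of $\Dom L_\theta$ are $H^{2\kappa}$ away from $Y$, so iteration gives both statements for $L_\theta$ and $L_0$.

It follows that $V_\theta\Dom L_\theta=\Dom L_0$. The difference $V_\theta L_\theta V_\theta^{-1}-L_0$ is a matrix of differential operators of order less than $2\kappa$, supported in the band and smooth in $\theta$. This proves (1).

For $u\in L^2$, extend $e^{-tL_0}\rho_iu$ by zero to $t<0$. Near the support of $d\tilde\rho_i$ it solves the parabolic equation $(\p_t+L)U=0$ for all $t\in\R$. Interior estimates bound each of its derivatives there by a constant times $\|u\|$. By Taylor's formula at $t=0$, the operator $[L,\tilde\rho_i]e^{-tL_0}\rho_i$ is $O(t^\infty)$ from $L^2$ to every $C^m$, and hence in trace norm. So $(\p_t+L_\theta)K_\theta(t)=O(t^\infty)$ in trace norm. Duhamel's formula gives (2). Together with (1), it shows that the remainder in (2) is continuous in $\theta$ in trace norm.

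By interior regularity, $\varphi e^{-tL_0}$ and its adjoint are of trace class whenever $\varphi$ is bounded and vanishes near $Y$. Put $U_\theta=V_\theta R_\theta^{-1}$, which is the identity near $Y$. Then
\[
V_\theta K_\theta V_\theta^{-1}-K_0=(U_\theta A_1U_\theta^{-1}-A_1)+(V_\theta A_2V_\theta^{-1}-A_2).
\]
The operator $A_2$ is of trace class, and so are the products of $A_1$ with $U_\theta^{\pm1}-1$ on either side. Thus both brackets are of trace class and continuous in $\theta$. They have trace zero by cyclicity. This proves (3).

Since the ranges are closed, the spectra of $e^{-L_\theta}$ and $e^{-L_0}$ have a gap below $1$. A Riesz integral around $1$ and (3) give the first claim of (4). In each degree we then have
\[
\Tr(e^{-tL_\theta}-P_\theta)=\Tr(e^{-tL_0}-P_0)+\text{constant}+O(t^\infty).
\]
The other claims follow by the Mellin transform.
\end{proof}

\subsection{A trace identity}
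Let $0<\theta<\pi/2$. Let $\beta$ be multiplication by
\[
\tan\theta-\cot\theta\ \text{ on }M_1,\qquad-\cot\theta\ \text{ on }M_2,\qquad\tan\theta\ \text{ on }M_2' .
\]
The operator $\alpha$ of Lemma \ref{var} for the family \eqref{weights} is $\beta+\cot\theta-\tan\theta$.

\begin{lem}\label{trace}
The operator $P_\theta\beta P_\theta$ is of trace class and is continuous in $\theta$ in trace norm. Locally uniformly in $\theta$,
\[
\Tr_s\big(\beta(e^{-tL_\theta}-P_\theta)\big)+\Tr_s(P_\theta\beta P_\theta)
=-\chi(\cH)\cot\theta+\chi(\cH')\tan\theta+O(t^\infty).
\]
\end{lem}
\begin{proof}
Let $J$ be the orthogonal projection onto the sections $(0,-\sin\theta\,w,\cos\theta\,w)$ with $w\in L^2(Z)$, and let $I=1-J$. Direct calculation gives $J\beta J=0$. Over $M_1\cup Z$ it also gives $I\beta I=(\tan\theta-\cot\theta)I$.

For a bounded operator $A$ such that $AI$ and $IA$ are of trace class, put
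\[
\tau(A)=\Tr_s(\beta AI)+\Tr_s(\beta IAJ).
\]
If $A$ is itself of trace class, then $\tau(A)=\Tr_s(\beta A)$, because $J\beta J=0$.

Let $L_M$ and $L'_\rel$ be the two summands of $L_0$. The operator $R_\theta^{-1}A_1R_\theta$ commutes with $J$. Its part on $\im I$ is conjugate to the trace class operator $\tilde\rho_1e^{-tL_M}\rho_1$. By Lemma \ref{compare}, $Ie^{-tL_\theta}$ is therefore of trace class and continuous in $\theta$ in trace norm. The same holds for $IP_\theta=Ie^{-tL_\theta}P_\theta$, since $P_\theta$ is norm continuous on $(0,\pi/2)$ by \eqref{weights}. Now
\[
P_\theta\beta P_\theta=P_\theta I\beta P_\theta+P_\theta J\beta IP_\theta .
\]
This proves the first claim, and cyclicity gives $\Tr_s(P_\theta\beta P_\theta)=\tau(P_\theta)$.

The left side of the asserted identity is thus $\tau(e^{-tL_\theta})=\tau(K_\theta(t))+O(t^\infty)$. We compute
\begin{align*}
\tau(K_\theta(t))={}&(\tan\theta-\cot\theta)\Tr_s(\rho_1e^{-tL_M})\\
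&-\cot\theta\,\Tr_s(\rho_2e^{-tL_M})+\tan\theta\,\Tr_s(\rho_2e^{-tL_\rel'}).
\end{align*}
The coefficient of $-\cot\theta$ is $\chi(\cH)$, by the McKean--Singer formula. The coefficient of $\tan\theta$ is the supertrace of $\tilde\rho_1e^{-tL_M}\rho_1+\tilde\rho_2e^{-tL'_\rel}\rho_2$. By the proof of Lemma \ref{compare}(2), this is the heat operator of $M'$ up to $O(t^\infty)$ in trace norm. So that coefficient is $\chi(\cH')+O(t^\infty)$.
\end{proof}

\section{Proof of Theorem \ref{onepiece}}\label{change}
Signed sums of logarithms of torsions are understood here in the relative sense. If $g$ and $g'$ are inner products with $g(u,v)=g'(Au,v)$, we write $g/g'$ for $A$.

\subsection{Removing a subspace of finite codimension}
By Lemma \ref{Q}, $\p$ and $\p'$ have the same domain $H(Q)\subset\cH_1$. Put
\[
F=\ker\p+\ker\p',\qquad N=H(Q)\cap F^\perp .
\]
The space $F$ is finite-dimensional, and $\p,\p'$ are injective on $N$. The subspace $\p N=\{v\in\ker e:\Gamma v\perp F\}$ is closed and has finite codimension in $\cH_2$. It meets $\p F$ only in $0$. The same holds for $\p'N$.

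Thus \eqref{mv} is the direct sum of the subcomplex $\p_N:N\to\p N$ and a finite-dimensional subcomplex. Its quotient by $\p_N$ is an exact sequence with terms $\cH_2/\p N$, $\cH$ and $F$. Choose unit vectors
\[
\omega_1\in\det F,\qquad\omega_2\in\det(\cH_2/\p N),\qquad\omega_2'\in\det(\cH_2'/\p'N).
\]
Let $\chi_1,\chi_2,\chi_2'$ be the Euler characteristics of these three spaces. Then $\chi(\cH)=\chi_1+\chi_2$ and $\chi(\cH')=\chi_1+\chi_2'$. Let $\omega_M\in\det\cH$ correspond to $\omega_1\otimes\omega_2$, and $\omega_{M'}\in\det\cH'$ to $\omega_1\otimes\omega_2'$. By \eqref{finite} and the special case following Lemma \ref{var},
\begin{equation}\label{split}
\log\cT-\log T(\p_N)=-\log|\omega_M|,\qquad
\log\cT'-\log T(\p_N')=-\log|\omega_{M'}| .
\end{equation}

For $u\in N$ choose linearly $w(u)\in X$ whose restriction to $M_1$ is closed and represents $u$, and such that $dw(u)=(0,\p u,\p'u)$. This shows that $\p N$ and $\p'N$ have the same image $\cN$ in $H(X)$. The map $\cH_2'\to H(X)$ is Fredholm, and its kernel $\p'(\im r)$ lies in $\p'F$. So $\cN$ is closed, has finite codimension, and is isomorphic to $\p'N$. By symmetry it is isomorphic to $\p N$. Let $g$ and $g'$ be the inner products on $\cN$ coming from $\p N$ and $\p'N$.

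Divide $X$ by the subcomplex $w(N)\oplus\p N\oplus\p'N$. The quotient has cohomology $H(X)/\cN$. It contains the direct sum of $\Dom d_\rel/\p N$ and $\Dom d_\rel'/\p'N$, and the quotient by this sum has cohomology $F$. Let $\omega\in\det(H(X)/\cN)$ correspond to $\omega_1\otimes\omega_2\otimes\omega_2'$. By associativity, $\omega$ corresponds to $\omega_M\otimes\omega_2'$ if we first divide by the second summand, and to $\omega_{M'}\otimes\omega_2$ if we first divide by the first.

\subsection{A constant function}
For $0<\theta<\pi/2$ the norm \eqref{weights} induces an inner product on $H(X)$. Let $|\omega|_\theta$ be the resulting norm of $\omega$. Let $g_\theta$ be the restriction of this inner product to $\cN$, divided by $\sin^2\theta\cos^2\theta$.

For $v\in\cH_2'$ we have
\begin{equation}\label{rotate}
\frac{P_0V_\theta(0,0,v)}{\cos\theta}-(0,0,v)
=P_0\Big(0,\ \frac{\sin(\theta\rho_1)}{\cos\theta}\,v,\ \Big(\frac{\cos(\theta\rho_1)}{\cos\theta}-1\Big)v\Big).
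\end{equation}
As an operator applied to $v$, the right side is of trace class, with trace norm $O(\theta)$ as $\theta\to0$. Indeed, $P_0$ has finite rank on $L^2(M)$, and the last multiplier vanishes near $Y$.

An element $v\in\p'N\subset X$ becomes $(0,0,\sin\theta\,v)$ in $X_\theta$. So \eqref{rotate} and Lemma \ref{compare}(4) show that $g_\theta/g'-1$ is of trace class. By symmetry so is $g_\theta/g-1$, and hence so is $g'/g-1$. The complexes $\p_N$ and $\p_N'$ differ only by this change of metric on their targets. By \eqref{anomaly},
\begin{equation}\label{target}
\log T(\p_N')-\log T(\p_N)=\tfrac12\log\sdet(g'/g).
\end{equation}

Define
\begin{align*}
\Psi(\theta)={}&\big[\log T(X_\theta)-\log T(X_0)\big]+\log|\omega|_\theta+\tfrac12\log\sdet(g_\theta/g')\\
&-\chi_2\log\cos\theta-\chi_2'\log\sin\theta .
\end{align*}

\begin{lem}\label{constant}
The function $\Psi$ is constant on $(0,\pi/2)$.
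\end{lem}
\begin{proof}
Since $\Tr_sL_\theta^{-z}=0$, we may replace $\alpha$ by $\beta$ in \eqref{varz}. By Lemma \ref{trace}, $\Tr_s(\beta L_\theta^{-z})$ is entire, locally uniformly in $\theta$. The derivative of the bracket in $\Psi$ is its value at $z=0$, namely
\[
-\chi(\cH)\cot\theta+\chi(\cH')\tan\theta-\Tr_s(P_\theta\beta P_\theta).
\]
Because of the factor $\sin^2\theta\cos^2\theta$, the inner product $g_\theta$ varies by the compression of $\beta$ to the harmonic representatives of $\cN$. The inner product of $H(X)/\cN$ varies by the compression of $\alpha$ to their orthogonal complement in $\im P_\theta$. So the next two terms of $\Psi$ together have derivative
\[
\Tr_s(P_\theta\beta P_\theta)+(\cot\theta-\tan\theta)(\chi_1+\chi_2+\chi_2').
\]
The two displays add up to $\chi_2'\cot\theta-\chi_2\tan\theta$. This cancels the derivative of the last two terms.
\end{proof}

\subsection{The two limits}
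\begin{lem}\label{end}
$\lim_{\theta\to0}\Psi(\theta)=\log|\omega_M|$.
\end{lem}
\begin{proof}
Choose $\Lambda>0$ below the nonzero spectrum of $L_0$. Let $\Pi_\theta$ be the spectral projection of $L_\theta$ for $[0,\Lambda]$. By Lemma \ref{compare}(3) and a Riesz integral, $V_\theta\Pi_\theta V_\theta^{-1}-P_0$ tends to $0$ in trace norm. Its trace in each degree is an integer, so it vanishes for small $\theta$.

We first treat the small eigenvalues. Give the complex $W$ of \eqref{j} the norm
\begin{equation}\label{Wnorm}
\|h\|^2+\sin^2\theta\cos^2\theta\,\|v\|^2 .
\end{equation}
After rescaling source and target to their standard norms, $j$ becomes
\[
j_\theta(h,v)=\big(h|_{M_1},\ \cos\theta\,h|_{M_2},\ \sin\theta\,kh+v/\cos\theta\big).
\]
By \eqref{rotate}, $V_\theta\Pi_\theta j_\theta$ differs from the inclusion of $\im P_0$ by an operator tending to $0$ in trace norm. So for small $\theta$, $\Pi_\theta j:W\to\im\Pi_\theta$ is a chain isomorphism. The metric it induces on $W$ differs from \eqref{Wnorm} by an operator tending to $1$ in trace norm.

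For a metric on $W$ consider
\[
q=\log T(W)+\log|\omega|+\tfrac12\log\sdet(g_W/g'),
\]
where $g_W$ is the induced metric on $\cN$ divided by $\sin^2\theta\cos^2\theta$. By \eqref{anomaly}, a change of metric by $A$ changes $q$ by $\frac12\log\sdet A$. So up to $o(1)$ we may compute $q$ for $\im\Pi_\theta$ with the metric \eqref{Wnorm}. The subcomplex $\p'N\subset W$ has a finite-dimensional complementary subcomplex, and making the two orthogonal does not change $q$. Then $g_W=g'$. Formula \eqref{finite} for $W/\p'N$, in which $\omega$ is $\omega_M\otimes\omega_2'$, gives
\[
q=\log|\omega_M|+\chi_2'\log(\sin\theta\cos\theta).
\]

It remains to show that the large eigenvalues contribute $o(1)$ to the bracket in $\Psi$. In each degree and for small $\theta$,
\begin{align*}
&\Tr\big(e^{-tL_\theta}(1-\Pi_\theta)\big)-\Tr\big(e^{-tL_0}(1-P_0)\big)\\
&\qquad=\Tr\big(V_\theta e^{-tL_\theta}V_\theta^{-1}-e^{-tL_0}\big)+\Tr\big((1-e^{-tL_\theta})\Pi_\theta\big).
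\end{align*}
Since $\im\Pi_\theta\cong W$, there are in all $2\rank(\p'r)$ nonzero small eigenvalues, and they tend to $0$. By Lemma \ref{compare}(3), the right side is $O(t)$ uniformly for $t\le1$, and it tends to $0$ with $\theta$ for each $t$. The left side decays exponentially for $t\ge1$, uniformly in $\theta$. So its integral against $dt/t$ tends to $0$. By \eqref{partial} this proves the claim, and the lemma follows.
\end{proof}

Exchange $M_2$ with $M_2'$ and $\theta$ with $\pi/2-\theta$. Lemma \ref{end} then gives
\[
\lim_{\theta\to\pi/2}\Psi(\theta)=\log T(X_{\pi/2})-\log T(X_0)+\log|\omega_{M'}|-\tfrac12\log\sdet(g'/g).
\]
On the other hand, \eqref{split} and \eqref{target} give
\begin{align*}
\cD(M',Y)-\cD(M,Y)={}&\log T(X_{\pi/2})-\log T(X_0)\\
&+\log|\omega_{M'}|-\log|\omega_M|-\tfrac12\log\sdet(g'/g).
\end{align*}
This is the difference of the two limits of $\Psi$. It vanishes by Lemma \ref{constant}.\qed

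\section{Proof of Theorem \ref{main3}}\label{example}
Let $M=(\R/2\pi\Z)^4$, with coordinates $(x,y_1,y_2,y_3)$, and let $M_1=\{0\le x\le\pi\}$. Let $F_\vartheta$ be the flat unitary line bundle whose sections have frequencies
\[
\xi_0\in\Z,\qquad\xi_1\in\Z+\vartheta,\qquad\xi_2,\xi_3\in\Z+\tfrac12 .
\]
These bundles are locally isomorphic for all $\vartheta$. On their sections consider the commuting fourth order operators
\[
A=\Delta_M^2,\qquad S=\p_{y_1}^2(\p_{y_2}^2+\p_{y_3}^2)+1 .
\]
Take the complex $F_\vartheta\to F_\vartheta^2\to F_\vartheta$ with
\[
d_0u=(Au,Su),\qquad d_1(v,w)=Sv-Aw .
\]
It is elliptic because $A$ is.

\subsection{The spectra}
Decompose in the frequency $\xi=(\xi_1,\xi_2,\xi_3)$. On each mode $S$ is the number
\[
S(\xi)=q(\xi)+1,\qquad q(\xi)=\xi_1^2(\xi_2^2+\xi_3^2).
\]
The complex on that mode is the tensor product of $\C\xrightarrow{S(\xi)}\C$ with the two-term complex of the ordinary differential operator $A(\xi)$. On $M_1$ this operator has domain $H^4$, is onto, and has a four-dimensional kernel. On $M_2$ it has domain $H_0^4$, is injective, and has a four-dimensional cokernel. On either interval the squares of its nonzero singular values are the eigenvalues of the Dirichlet problem for $A(\xi)^2$.

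Since $S(\xi)\ge1$, all three complexes are acyclic. Let $\eta,\eta_1,\eta_2$ be the functions $\Tr(A^2+S^2)^{-z/2}$ on $M$, and on $M_1$ and $M_2$ with Dirichlet conditions. Put $\zeta_S(z)=\sum_\xi S(\xi)^{-z}$. The pairs $(\zeta_0,\zeta_1)$ for $d$, $d_\abs$ and $d_\rel$ are, respectively,
\begin{equation}\label{table}
(\eta,\eta),\qquad(\eta_1+4\zeta_S,\ \eta_1),\qquad(\eta_2,\ \eta_2+4\zeta_S).
\end{equation}
The operator $A^2+S^2$ is positive and strongly elliptic. By the results quoted in \S\ref{ell}, the functions $\eta,\eta_1,\eta_2$ are meromorphic and regular at $0$, and their values there are integrals of local densities. So $C=\eta(0)-\eta_1(0)-\eta_2(0)$ does not depend on $\vartheta$.

\subsection{The value $\zeta_S(0)$}
The numbers $q(\xi)$ are bounded below by a positive constant. Hence, locally uniformly in $z$,
\[
(q+1)^{-z}=q^{-z}-zq^{-z-1}+O\big(|z|\,q^{-\re z-2}\big).
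\]
Moreover $\sum_\xi q^{-z}=Z_1(z)Z_2(z)$, where
\[
Z_1(z)=\sum|\xi_1|^{-2z},\qquad Z_2(z)=\sum(\xi_2^2+\xi_3^2)^{-z}.
\]
The function $Z_1$ is a sum of two Hurwitz zeta functions, with $Z_1(0)=0$ and $Z_1(1)=\pi^2/\sin^2\pi\vartheta$. The Epstein zeta function $Z_2$ has a single pole, at $z=1$, which is simple with residue $\pi$. The sum of the remainders is holomorphic for $\re z>-1$ and vanishes at $0$. Therefore $\zeta_S$ is meromorphic for $\re z>-1$ and regular at $0$, with
\[
\zeta_S(0)=-\frac{\pi^3}{\sin^2\pi\vartheta}.
\]

All torsions are thus defined. For the standard metrics the defect is zero, by \eqref{table}. Now multiply the norm of $E^0$ by $\exp(1)$. This multiplies each $\zeta_0(z)$ by $\exp(z)$ and leaves $\zeta_1$ unchanged, so it adds $\zeta_0(0)$ to the logarithm of each torsion. For this metric,
\[
\cD(M,Y)=C-4\zeta_S(0)=C+\frac{4\pi^3}{\sin^2\pi\vartheta}.
\]
The integral of a local density would not depend on $\vartheta$.\qed

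\begin{thebibliography}{99}
\bibitem{BZ} J.-M. Bismut and W. Zhang, \emph{An extension of a theorem by Cheeger and M\"uller}, Ast\'erisque 205 (1992).
\bibitem{BL} J. Br\"uning and M. Lesch, \emph{Hilbert complexes}, J. Funct. Anal. 108 (1992), 88--132.
\bibitem{BM1} J. Br\"uning and X. Ma, \emph{An anomaly formula for Ray--Singer metrics on manifolds with boundary}, Geom. Funct. Anal. 16 (2006), 767--837.
\bibitem{BM2} J. Br\"uning and X. Ma, \emph{On the gluing formula for the analytic torsion}, Math. Z. 273 (2013), 1085--1117.
\bibitem{BFK1} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Meyer--Vietoris type formula for determinants of elliptic differential operators}, J. Funct. Anal. 107 (1992), 34--65.
\bibitem{BFK2} D. Burghelea, L. Friedlander and T. Kappeler, \emph{Torsions for manifolds with boundary and glueing formulas}, Math. Nachr. 208 (1999), 31--91.
\bibitem{Ca} E. Calabi, \emph{On compact, Riemannian manifolds with constant curvature I}, Proc. Sympos. Pure Math. 3 (1961), 155--180.
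\bibitem{Ch} J. Cheeger, \emph{Analytic torsion and the heat equation}, Ann. of Math. 109 (1979), 259--322.
\bibitem{Gre} P. Greiner, \emph{An asymptotic expansion for the heat equation}, Arch. Rational Mech. Anal. 41 (1971), 163--218.
\bibitem{Gru} G. Grubb, \emph{Functional Calculus of Pseudodifferential Boundary Problems}, 2nd ed., Birkh\"auser, 1996.
\bibitem{Ha} S. Haller, \emph{Analytic torsion of generic rank two distributions in dimension five}, arXiv:2107.02062.
\bibitem{KM} F. Knudsen and D. Mumford, \emph{The projectivity of the moduli space of stable curves I}, Math. Scand. 39 (1976), 19--55.
\bibitem{Le} M. Lesch, \emph{A gluing formula for the analytic torsion on singular spaces}, Anal. PDE 6 (2013), 221--256.
\bibitem{Lu} W. L\"uck, \emph{Analytic and topological torsion for manifolds with boundary and symmetry}, J. Differential Geom. 37 (1993), 263--322.
\bibitem{MW} V. Mathai and S. Wu, \emph{Analytic torsion of $\Z_2$-graded elliptic complexes}, arXiv:1001.3212.
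\bibitem{Mi} J. Milnor, \emph{Whitehead torsion}, Bull. Amer. Math. Soc. 72 (1966), 358--426.
\bibitem{Mu} W. M\"uller, \emph{Analytic torsion and R-torsion of Riemannian manifolds}, Adv. Math. 28 (1978), 233--305.
\bibitem{PZZ1} M. Puchol, Y. Zhang and J. Zhu, \emph{Scattering matrix and analytic torsion}, arXiv:1605.01430.
\bibitem{PZZ2} M. Puchol, Y. Zhang and J. Zhu, \emph{Adiabatic limit, Witten deformation and analytic torsion forms}, arXiv:2009.13925.
\bibitem{RS} D. B. Ray and I. M. Singer, \emph{R-torsion and the Laplacian on Riemannian manifolds}, Adv. Math. 7 (1971), 145--210.
\bibitem{RuS} M. Rumin and N. Seshadri, \emph{Analytic torsions on contact manifolds}, Ann. Inst. Fourier 62 (2012), 727--782.
\bibitem{Se} R. Seeley, \emph{The resolvent of an elliptic boundary problem}, and \emph{Analytic extension of the trace associated with elliptic boundary problems}, Amer. J. Math. 91 (1969), 889--920 and 963--983.
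\bibitem{Sw} W. J. Sweeney, \emph{Coerciveness in the Neumann problem}, J. Differential Geom. 6 (1972), 375--393.
\bibitem{Ve} B. Vertman, \emph{Gluing formula for refined analytic torsion}, arXiv:0808.0451.
\bibitem{Vi} S. M. Vishik, \emph{Generalized Ray--Singer conjecture I. A manifold with a smooth boundary}, Comm. Math. Phys. 167 (1995), 1--102.
\bibitem{Y1} J. Yan, \emph{Witten deformation for non-Morse functions and the gluing formula for analytic torsions}, arXiv preprint, January 2023.
\bibitem{Y2} J. Yan, \emph{A new proof of gluing formula for analytic torsion forms}, arXiv:2301.02591.
\end{thebibliography}
\end{document}
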